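\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Dict}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\spn}{span}

\title{Stabilizer rank is NP-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that it is NP-complete to decide, given all $2^n$ amplitudes of an
$n$-qubit state and an integer $r$, whether the state is a linear combination
of at most $r$ stabilizer states. The reduction is deterministic. Under the
exponential time hypothesis, computing the stabilizer rank therefore takes time
doubly exponential in $n$, whereas the stabilizer fidelity and the stabilizer
extent can be computed in time $2^{O(n^2)}$. By a second, randomized reduction,
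we show that finding a sparsest representation is NP-hard in \emph{every}
dictionary of $2^{\mathrm{poly}(n)}$ functions on $\{0,1\}^n$ that contains
the indicators of subcubes.
\end{abstract}

\section{Introduction}

Many classical simulations of quantum circuits rest on sparse representation.
Stabilizer states can be stored and evolved under Clifford gates in polynomial
time~\cite{AG}, so a state that is a short linear combination of them can be
simulated term by term~\cite{BSS,BBCCGH}. The least possible number of terms is
the \emph{stabilizer rank}
\begin{align}
\label{eq:rank}
\chi(\psi) := \min\Big\{ r \;\Big|\; \psi=\sum_{j=1}^r c_j\sigma_j
\text{ with $c_j\in\C$ and stabilizer states $\sigma_j$}\Big\}.
\end{align}
Much work has gone into bounding this quantity for particular states. For
tensor powers of a magic state, the lower bounds have progressed from
linear~\cite{PSV} to nearly quadratic~\cite{MT} and, very recently, to
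exponential~\cite{LZ}. Less is known about the general problem of computing it.
Short decompositions are typically found by hand or by heuristic
search~\cite{BSS}, with no guarantee of optimality.

In this paper we study the problem when the state is given in full, as a list
of $N=2^n$ amplitudes. This form of input separates the cost of finding a
decomposition from the cost of finding the amplitudes. Since there are only
$2^{O(n^2)}$ stabilizer states, the standard relatives of $\chi$ can then be
computed in quasi-polynomial time $N^{O(\log N)}$. These include the stabilizer
fidelity, which is the largest squared overlap with a stabilizer state, and the
stabilizer extent, which is the squared value of the $\ell_1$-relaxation of
problem~\eqref{eq:rank}. For mixed states, Leone, Eisert and
Oliviero~\cite{LEO} showed that essentially this much time is needed to test
membership in the convex hull of the stabilizer states, assuming the
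exponential time hypothesis (ETH). Exhaustive search for the rank is far
slower, taking $2^{O(Nn^2)}$ steps. To our knowledge, it has been open whether
the rank is NP-hard, or whether it too has a quasi-polynomial algorithm.

The general hardness of sparse linear systems~\cite{Nat} does not answer this
question, because there the reduction chooses the dictionary. Here the
dictionary is fixed, and it has an enormous number of linear dependencies. A
reduction can choose only the vector $\psi$, and it must exclude every
decomposition in which many stabilizer states of large support cancel in an
unintended way.

Our main result is that these cancellations can be controlled. From any graph
$G$ we construct, in deterministic polynomial time, an integer vector $\psi_G$
and an integer $u$ such that
\begin{align*}
\chi(\psi_G)=u+\tau(G),
\end{align*}
where $\tau(G)$ is the size of a smallest vertex cover. We also show that, if
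randomized reductions are allowed, hardness persists for a large class of fixed
dictionaries.

Section~\ref{sec:background} collects definitions and known results.
Section~\ref{sec:main} states the two theorems and discusses their
consequences. Sections~\ref{sec:proof1} and~\ref{sec:proof2} contain the
proofs, apart from two auxiliary lemmas that are proved in the appendices.

\section{Background and problem set-up}
\label{sec:background}

We identify $\C^N$ with the space of functions on $\F_2^n=\{0,1\}^n$. We write
$\delta_x$ for the indicator of a point, $\one_S$ for the indicator of a set,
and $\C^S$ for the subspace of functions that vanish outside $S$. Rank is
unaffected by scaling, so vectors are not normalized.

\subsection{Stabilizer vectors and dictionaries}

A \emph{stabilizer vector} is a function of the form
\begin{align}
\label{eq:stab}
\sigma(x)=\one_A(x)\; i^{\ell(x)}\,(-1)^{q(x)},
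\end{align}
where $A\subseteq\F_2^n$ is a nonempty affine subspace, $\ell$ is a linear form
with values read as $0$ or $1$, and $q$ is a polynomial of degree at most two
over $\F_2$. Up to scalars, these are exactly the stabilizer
states~\cite{DD,VdN}. Examples include $\delta_x$, the vectors
$\delta_x\pm\delta_y$ for $x\ne y$, and the indicator of any affine subspace.

More generally, for a finite dictionary $\Dict\subset\C^N$, we let
$\chi_{\Dict}(\psi)$ be the least number of elements of $\Dict$ whose span
contains $\psi$. The \emph{rank problem} for a sequence of dictionaries
$(\Dict_n)$ is to decide whether $\chi_{\Dict_n}(\psi)\le r$. Its input
consists of $r$ and the $N$ entries of $\psi$, which are Gaussian rationals
written in binary.

\subsection{Projection games}

The second theorem uses the hardness of projection games. Such a game consists
of a bipartite graph with edge set $E$, an alphabet $\Sigma$, and a map
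$\varphi_e:\Sigma\to\Sigma$ for each edge $e=(v,w)$. A labeling of the vertices
satisfies $e$ if $\varphi_e$ sends the label of $v$ to the label of $w$. The
value of the game is the largest fraction of edges satisfied by one labeling.

\begin{proposition}
\label{prop:pcp}
For every constant $c>0$, a 3SAT formula of size $s$ can be transformed into a
projection game whose value is $1$ if the formula is satisfiable, and at most
$(\log s)^{-c}$ otherwise. This can be done
\begin{enumerate}
\item[(a)] in polynomial time, or
\item[(b)] in time $s^{O(\log\log s)}$, with $|\Sigma|\le(\log s)^{O(1)}$.
\end{enumerate}
\end{proposition}

Part (a) is due to Dinur and Steurer~\cite{DS}, building on Moshkovitz and
Raz~\cite{MR}. Part (b) is the PCP theorem~\cite{ALMSS} followed by
$O(\log\log s)$-fold parallel repetition~\cite{Raz}.

\section{Main results and their consequences}
\label{sec:main}

\begin{theorem}
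\label{thm:main}
There is a deterministic polynomial-time algorithm that, given a graph $G$,
outputs integers $n$ and $u$ and a vector $\psi_G\in\Z^{2^n}$ such that
\begin{align}
\label{eq:main}
\chi(\psi_G)=u+\tau(G).
\end{align}
The rank problem for stabilizer states is therefore NP-complete.
\end{theorem}

The last assertion follows from the NP-hardness of vertex cover~\cite{Karp}.
For membership in NP, a certificate lists at most $N$ vectors of the
form~\eqref{eq:stab}, and is checked by Gaussian elimination.

The dimension $N$ is polynomial in the number $m$ of vertices. Hence, under
ETH, there is a constant $c>0$ such that no algorithm computes $\chi$ in time
$2^{N^c}$ times a polynomial in the input length. Together with exhaustive
search, this shows that the optimal dependence on the number of qubits is
$2^{2^{\Theta(n)}}$. Applying the theorem to $m$ disjoint copies of $G$ shows
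that it is also NP-hard to approximate $\chi$ to within an additive error of
$N^c$, for some constant $c>0$.

The proof of Theorem~\ref{thm:main} uses the quadratic structure of stabilizer
vectors, and the entries of $\psi_G$ have $\mathrm{poly}(N)$ bits. Our second
result shows that neither feature is essential to the hardness of the problem.

\begin{theorem}
\label{thm:general}
Let $a\ge1$ be a constant, and let $\Dict_n\subset\C^{N}$ be any dictionaries
with $|\Dict_n|\le 2^{n^a}$ for all large $n$.
\begin{enumerate}
\item[(a)] If $\Dict_n$ contains the indicator of every subcube of
$\{0,1\}^n$, then the rank problem is NP-hard under randomized polynomial-time
reductions.
\item[(b)] If $\Dict_n$ contains the indicator of every affine subspace, then
there is a constant $c$ such that the rank problem has no randomized
$\mathrm{poly}(N)$-time algorithm even for integer vectors with entries of at
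most $n^c$ bits, unless
$\mathrm{NP}\subseteq\mathrm{BPTIME}(s^{O(\log\log s)})$.
\end{enumerate}
\end{theorem}

Both parts apply to stabilizer states. Part (a) also applies to product
stabilizer states, to conjunctions, to linear threshold functions, and to the
Boolean functions computed by circuits of size $n^C$, for any fixed $C\ge2$.
Linear combinations of such classes are studied as a circuit
model~\cite{Wil}. For example, given the full table of an integer-valued
function on $\{0,1\}^n$, it is NP-hard to find the least number of threshold
units of which it is a linear combination.

We compare these results with earlier work. The lower bound of Leone et
al.~\cite{LEO} concerns mixed states, and a problem that is solvable in
quasi-polynomial time. Other hardness results for measures of
nonstabilizerness take a succinct description of the state as input, such as a
tensor network~\cite{ES}. Closest to our setting are H{\aa}stad's theorem that
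tensor rank is NP-hard~\cite{Has}, and the theorem of Hirahara, Oliveira and
Santhanam that it is NP-hard to write a Boolean function as a smallest union of
affine subspaces~\cite{HOS}. In a union there is no cancellation, so every term
lies inside the support of the target. Terms that leave the support are the
main difficulty here. Like H{\aa}stad, we add to the instance many terms that
any short decomposition has to account for.

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof1}

The proof has three steps. In Section~\ref{sec:subspace} we replace the rank of
a vector by the rank of a subspace. In Section~\ref{sec:sparse} we construct a
sparse set $S\subset\F_2^n$, and bound what stabilizer vectors that leave $S$
can contribute on $S$. In Section~\ref{sec:construction} we encode the graph as
a subspace of $\C^S$. The two inequalities in~\eqref{eq:main} are then proved
in Sections~\ref{sec:upper} and~\ref{sec:lower}.

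\subsection{From vectors to subspaces}
\label{sec:subspace}

For a subspace $U\subseteq\C^N$, let $\chi(U)$ be the least dimension of a
subspace that contains $U$ and is spanned by stabilizer vectors. There are
finitely many such subspaces, so a generic element of $U$ has rank $\chi(U)$.
Lovitz and Steffan~\cite{LS} use genericity in the same way for the symmetric
subspace. We need an explicit generic element.

\begin{lemma}
\label{lem:generic}
Let $N\ge4$, and let $U$ be spanned by integer vectors $b_1,\dots,b_u$ whose
entries have absolute value at most $N$. Put $B=N^{N+2}$ and
$\psi=\sum_{j=1}^u B^jb_j$. Then $\chi(\psi)=\chi(U)$.
\end{lemma}

\begin{proof}
Since $\psi\in U$, we have $\chi(\psi)\le\chi(U)$. For the converse, let $L$
have a basis $\sigma_1,\dots,\sigma_r$ of stabilizer vectors, and suppose that
$U\not\subseteq L$. It suffices to show that $\psi\notin L$.

Some $(r+1)\times(r+1)$ minor of the matrix $[\sigma_1,\dots,\sigma_r,y]$,
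viewed as a linear form $f(y)$, vanishes on $L$ but not on $U$. Each $f(b_j)$
is a Gaussian integer of modulus at most $N\cdot N!\le N^{N+1}$. If $j$ is the
largest index with $f(b_j)\ne0$, then
\begin{align*}
|f(\psi)|\;\ge\; B^j-N^{N+1}\sum_{l<j}B^l
\;\ge\; B^j\Big(1-\frac{N^{N+1}}{B-1}\Big)\;>\;0. & \qedhere
\end{align*}
\end{proof}

\subsection{Stabilizer vectors that leave a sparse set}
\label{sec:sparse}

Given an integer $J\geq1$, let $\nu$ be the least integer with $2^\nu>3J$. Set
$n=72\nu$, so that $N\le(6J)^{72}$, and identify $\F_2^n$ with
$\F_{2^\nu}^{72}$. Choose $3J$ vectors of the form
$(\alpha,\alpha^2,\dots,\alpha^{72})$ with distinct nonzero
$\alpha\in\F_{2^\nu}$, and name them $h_{j,1},h_{j,2},h_{j,3}$ for
$j\in[J]:=\{1,\dots,J\}$. The $j$th \emph{block} is the affine plane
\begin{align*}
S_j:=\{h_{j,1},\;h_{j,2},\;h_{j,3},\;h_{j,1}+h_{j,2}+h_{j,3}\},
\end{align*}
and we let $S$ be the union of the $J$ blocks, which are disjoint.

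For a triple $d=(d_1,d_2,d_3)$ of elements of $\F_2^n$ and for
$\omega\in\{0,1\}^3$, write $\omega\cdot d=\sum_l\omega_ld_l$. We call $d$
\emph{admissible} if $\omega\cdot d\notin S+S$ for every $\omega\ne0$. In that
case, for every $x\in S$, the seven points $x+\omega\cdot d$ with $\omega\neq0$
all lie outside $S$.

\begin{lemma}
\label{lem:geometry}
The set $S$ has the following properties.
\begin{enumerate}
\item[(a)] Every affine subspace that is contained in $S$ and has at least four
points is a block.
\item[(b)] Let $Z\subseteq\F_2^n\setminus S$. At most $36|Z|^3$ points of $S$
lie in some affine subspace $A\subseteq S\cup Z$ that has at least four points
and meets $Z$.
\item[(c)] Every linear subspace with at least $2^{16}$ elements contains an
admissible triple.
\end{enumerate}
\end{lemma}

The proof is given in Appendix~\ref{app:geometry}. Call a stabilizer vector
\emph{large} if its support has at least $2^{16}$ points. The next lemma is the
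heart of the argument. It says that large stabilizer vectors cannot have high
rank on $S$ unless they have high rank off $S$. The proof uses the vanishing of
the third derivatives of a quadratic phase, the identity that underlies the
testing and self-correction of Reed--Muller codes~\cite{AKKLR}.

\begin{lemma}
\label{lem:large}
Let $\mathcal A$ be a set of large stabilizer vectors whose restrictions to
$\F_2^n\setminus S$ span a space of dimension at most $k$. Then their
restrictions to $S$ span a space of dimension at most $k^7$.
\end{lemma}

\begin{proof}
Let $\sigma$ be a stabilizer vector with support $A$, and let $V_\sigma=A+A$ be
its space of directions. For a point $x$ and a triple $d$, define
\begin{align*}
T_{x,d}(\sigma):=\prod_{|\omega|\in\{1,3\}}\sigma(x+\omega\cdot d)\;
\prod_{|\omega|=2}\overline{\sigma(x+\omega\cdot d)},
\end{align*}
where $|\omega|$ is the Hamming weight. We claim that
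\begin{align}
\label{eq:cube}
T_{x,d}(\sigma)=\begin{cases}\sigma(x)&\text{if }d_1,d_2,d_3\in V_\sigma,\\
0&\text{otherwise.}\end{cases}
\end{align}
If all seven factors are nonzero, then
$x=(x+d_1)+(x+d_2)+(x+d_1+d_2)$ lies in $A$, and so each $d_l$ lies in
$V_\sigma$. Thus both sides of~\eqref{eq:cube} vanish unless the whole cube
$\{x+\omega\cdot d\}$ lies in $A$. Suppose that it does, and consider the
multiplicative derivative $\partial_hg(y)=g(y)\overline{g(y+h)}$. One derivative
turns the phase $i^{\ell}(-1)^q$ into a unimodular constant times a character
of $\F_2^n$, and two more turn it into the constant $1$. Evaluating the third
derivative at $x$ gives $\sigma(x)\overline{T_{x,d}(\sigma)}=1$, which
proves~\eqref{eq:cube}.

Now consider the matrix $(\sigma(x))$, with rows $\sigma\in\mathcal A$ and
columns $x\in\F_2^n$. Its columns outside $S$ span a space
$Y\subseteq\C^{\mathcal A}$ of dimension at most $k$. Let $Y'$ be the span of
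all entrywise products of four elements of $Y$ and three conjugates of elements
of $Y$. Expanding each factor in a basis shows that $\dim Y'\le k^7$.

Fix $x\in S$. For each admissible $d$, the vector
$(T_{x,d}(\sigma))_{\sigma\in\mathcal A}$ lies in $Y'$. Summing over all
admissible $d$ and using~\eqref{eq:cube}, we obtain
\begin{align*}
\big(c_\sigma\,\sigma(x)\big)_{\sigma\in\mathcal A}\in Y',
\end{align*}
where $c_\sigma$ is the number of admissible triples in $V_\sigma$. This number
does not depend on $x$, and it is positive by Lemma~\ref{lem:geometry}(c). So a
single invertible rescaling of the rows places every column indexed by $S$ in
$Y'$.
\end{proof}

\subsection{Encoding the graph}
\label{sec:construction}

Let $G$ have vertex set $[m]$, and write its edges as pairs $(v,w)$ with $v<w$.
Set $R=2^{55}m^7$, and let $e_1,\dots,e_m$ be the standard basis of $\C^m$. We
use $R$ blocks for each vertex and $R$ blocks for each edge, and we label the
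four points of each block with vectors in $\Z^m$ as follows.
\begin{itemize}
\item For a vertex $v$ and $\lambda\in[R]$, the \emph{vertex block}
$(v,\lambda)$ has labels
$\;\lambda e_v,\;\; e_v,\;\; -(\lambda+1)e_v,\;\;0$.
\item For an edge $(v,w)$ and $\lambda\in[R]$, the \emph{edge block}
$(v,w,\lambda)$ has labels $\;\lambda e_v+e_w,\;\;0,\;\;0,\;\;0$. Its first
point is called an \emph{edge point}.
\end{itemize}
Let $p_v$ be the second point of the block $(v,1)$, which has label $e_v$. Let
$\pi:\C^S\to\C^m$ be the surjective linear map that sends $\delta_x$ to the
label of $x$, and define
\begin{align*}
U:=\ker\pi\qquad\text{and}\qquad u:=\dim U=|S|-m.
\end{align*}
The vectors
\begin{align}
\label{eq:basis}
b_x:=\delta_x-\sum_{v=1}^m\pi(\delta_x)_v\,\delta_{p_v},
\qquad x\in S\setminus\{p_1,\dots,p_m\},
\end{align}
form a basis of $U$, and their entries are integers of absolute value at most
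$R+1\le N$. Let $\psi_G$ be the vector obtained from this basis by
Lemma~\ref{lem:generic}. The number of blocks is polynomial in $m$, and hence
so are $N$ and the bit length of $\psi_G$. It remains to prove that
$\chi(U)=u+\tau(G)$.

\subsection{Proof of the upper bound}
\label{sec:upper}

Let $C$ be a vertex cover, and let $L=\pi^{-1}(\spn\{e_v:v\in C\})$. This space
contains $U$ and has dimension $u+|C|$. Let $L_0$ be the span of the stabilizer
vectors that lie in $L$. We show that $L_0=L$ by computing in $\C^S/L_0$.

The space $U$ contains $\delta_x$ whenever $x$ has label zero. It contains
$\delta_x-\delta_y$ or $\delta_x+\delta_y$ whenever $x$ and $y$ have equal or
opposite labels, respectively. It also contains the indicator of every vertex
block. All of these are stabilizer vectors. Induction on $\lambda$ therefore
shows that every point $x$ of a vertex block, with label $je_v$ say, satisfies
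$\delta_x\equiv j\,\delta_{p_v}$ modulo $L_0$. Moreover,
$\delta_{p_v}\in L_0$ for each $v\in C$.

Next, let $x$ be the edge point of the block $(v,w,\lambda)$. If $v\in C$, then
$\delta_x-\delta_{p_w}\in L_0$. Otherwise $w\in C$, and then
$\delta_x-\delta_y\in L_0$, where $y$ is the first point of the block
$(v,\lambda)$.

Thus $\C^S/L_0$ is spanned by the $m-|C|$ vectors $\delta_{p_v}$ with
$v\notin C$. Since $L$ has codimension $m-|C|$ in $\C^S$, it equals $L_0$. We
conclude that $\chi(U)\le u+\tau(G)$.

\subsection{Proof of the lower bound}
\label{sec:lower}

Let $L\supseteq U$ have a basis $\mathcal B$ consisting of $\chi(U)=u+k$
stabilizer vectors. The upper bound gives $0\le k\le m$. Since $U\subseteq L$,
both of the spaces
\begin{align}
\label{eq:twospaces}
K:=\pi(L\cap\C^S)\qquad\text{and}\qquad L|_{\F_2^n\setminus S}
\end{align}
have dimension at most $k$. Let $\bar e_v$ be the image of $e_v$ in $\C^m/K$,
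and let $\bar\pi:\C^S\to\C^m/K$ be the induced map, which vanishes on
$L\cap\C^S$.

\begin{lemma}
\label{lem:edge}
For every edge $(v,w)$, the vectors $\bar e_v$ and $\bar e_w$ are linearly
dependent.
\end{lemma}

This lemma completes the proof. Indeed, some subset of
$\bar e_1,\dots,\bar e_m$ is a basis of $\C^m/K$, and it has at least $m-k$
elements. By the lemma, the corresponding vertices form an independent set.
Hence $\tau(G)\le k$, as required.

\begin{proof}[Proof of Lemma~\ref{lem:edge}]
Suppose that $\bar e_v$ and $\bar e_w$ are independent. The $R$ vectors
$\lambda\bar e_v+\bar e_w$ then span $R$ distinct lines, and at most $m$ of
these lines are spanned by one of $\bar e_1,\dots,\bar e_m$. Let $X$ be the set
of edge points of $(v,w)$ that correspond to the other lines, so that
$|X|\ge R-m$.

For $x\in X$, let $C_x$ be the set of $y\in S$ such that
$\bar\pi(\delta_y)=t_y\,\bar\pi(\delta_x)$ for some scalar $t_y\ne0$. The sets
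$C_x$ are pairwise disjoint, and they contain only edge points, possibly of
other edges. Define a linear form on $\C^N$ by
\begin{align*}
f_x(g):=\sum_{y\in C_x}t_y\,g(y).
\end{align*}
The basis vectors~\eqref{eq:basis} satisfy $f_x(b_x)=1$ and $f_x(b_{x'})=0$ for
distinct $x,x'\in X$. Thus the forms $f_x$ are linearly independent on $L$. We
obtain a contradiction by evaluating them on three kinds of vectors in
$\mathcal B$.

\paragraph{Vectors supported in $S$.}
Such a vector $\sigma$ satisfies $\bar\pi(\sigma)=0$. By
Lemma~\ref{lem:geometry}(a), its support is a point, a pair of points, or a
block. If the support is a point $y$, or an edge block with edge point $y$,
then $\bar\pi(\delta_y)=0$, so the support misses every $C_x$. A vertex block
also misses every $C_x$. Finally, let $\sigma=\alpha\delta_y+\beta\delta_{y'}$
with $\alpha\beta\ne0$ and $y\in C_x$. Then $\bar\pi(\sigma)=0$ forces
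$y'\in C_x$ and $\alpha t_y+\beta t_{y'}=0$. In all cases, $f_x(\sigma)=0$ for
every $x\in X$.

\paragraph{Vectors that leave $S$ but are not large.}
Let $Z$ be the set of points outside $S$ that lie in the support of one of
these vectors. By the bound on the second space in~\eqref{eq:twospaces}, at
most $k$ of their restrictions to $\F_2^n\setminus S$ span all the others. It
follows that $|Z|\le2^{16}k$. By Lemma~\ref{lem:geometry}(b), the supports with
at least four points together meet at most $36|Z|^3\le2^{54}k^3$ of the sets
$C_x$.

Any other support of this kind that meets $S$ has the form $\{y,z\}$ with
$y\in S$ and $z\in Z$. Suppose that $\{y,z\}$ and $\{y',z\}$ both occur, with
$y\ne y'$. Eliminating $z$ gives a vector of $L$ with support $\{y,y'\}$, so
$y$ and $y'$ cannot lie in two different sets $C_x$. These supports therefore
meet at most $|Z|$ of the sets $C_x$.

\paragraph{Large vectors.}
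By the first two cases, there is a set $X'\subseteq X$ with
\begin{align*}
|X'|\;\ge\;R-m-2^{54}k^3-2^{16}k\;>\;m^7
\end{align*}
such that the forms $f_x$ with $x\in X'$ vanish on every vector of $\mathcal B$
that is not large. They must then be linearly independent on the span of the
large vectors in $\mathcal B$. But they depend only on values in $S$, so
Lemma~\ref{lem:large} gives $|X'|\le k^7\le m^7$. This is the desired
contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:general}}
\label{sec:proof2}

A general dictionary satisfies no identity like~\eqref{eq:cube}, so we control
cancellation by counting. The counting argument loses a factor polynomial in
$n$, which we absorb by starting from a problem with a larger gap.

\subsection{A linear system with a gap}

We write $\|\cdot\|_0$ for the number of nonzero entries of a vector.

\begin{lemma}
\label{lem:gap}
There is a universal constant $D$ with the following property. Given a
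projection game and an integer $\gamma\ge1$, set $k=2|E|$. In time polynomial
in $\gamma|\Sigma|k$, one can construct a matrix $H\in\{0,1\}^{P\times M}$ with
between $1$ and $D$ ones in each column, and a vector $t\in\{0,1\}^P$, such
that $P,M=O(\gamma|\Sigma|k)$ and:
\begin{enumerate}
\item[(a)] if the game has value $1$, then $\|t-Hz\|_0\le k$ for some
$z\in\C^M$;
\item[(b)] if the game has value less than $1/(128\gamma^2)$, then
$\|t-Hz\|_0\ge\gamma k$ for all $z\in\C^M$.
\end{enumerate}
\end{lemma}

This is a form of the reduction of Arora, Babai, Stern and
Sweedyk~\cite{ABSS}, followed by the degree reduction of Papadimitriou and
Yannakakis~\cite{PY}. We include a proof in Appendix~\ref{app:gap}.

\subsection{A random embedding}

Take a formula of sufficiently large size $s$, and set
$\gamma=\lceil(\log s)^{2a+1}\rceil$. Apply Proposition~\ref{prop:pcp} with
$c=4a+3$, using its part (a) or (b) for the corresponding part of the theorem,
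and then apply Lemma~\ref{lem:gap}. Set
\begin{align*}
w=\lceil\log_2\max\{P,M,s\}\rceil\qquad\text{and}\qquad n=2^{D+4}w.
\end{align*}
We have $n=O(\log s)$ in part (a), and $n=O(\log s\log\log s)$ in part (b). In
either case, for large $s$,
\begin{align}
\label{eq:gamma}
\gamma\ge2(n^a+n+3).
\end{align}

Split the $n$ coordinates into $w$ groups of equal size. Let $\Omega$ be the
set of points with exactly one $1$ in each group, so that
$|\Omega|=2^{(D+4)w}$. For each row $l\in[P]$, draw a point $x_l$ from $\Omega$
uniformly and independently. For each column $j\in[M]$, define a set $Q_j$ as
follows.
\begin{itemize}
\item In part (a), $Q_j$ is the subcube of all points that lie below the
coordinatewise OR of $\{x_l:H_{lj}=1\}$. It has at most $2^{Dw}$ points.
\item In part (b), $Q_j$ is the affine hull of $\{x_l:H_{lj}=1\}$. It has at
most $2^D$ points.
\end{itemize}
Let $S$ now denote the union of $\{x_1,\dots,x_P\}$ and all the sets $Q_j$, so
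that $|S|\le2\cdot2^{(D+1)w}$.

Except with probability $(P^2+PM2^{Dw})/|\Omega|\le2\cdot4^{-w}$, the points
$x_l$ are distinct and
\begin{align}
\label{eq:incidence}
\one_{Q_j}(x_l)=H_{lj}\qquad\text{for all $l$ and $j$.}
\end{align}
If these conditions fail, the reduction outputs a trivial yes-instance.
Otherwise, let $U$ be the span of the vectors $\one_{Q_j}$ and the vectors
$\delta_y$ with $y\in S\setminus\{x_1,\dots,x_P\}$. Choose a basis
$b_1,\dots,b_u$ of $U$ among these vectors, all of which belong to $\Dict_n$.
The reduction outputs
\begin{align*}
r=u+k\qquad\text{and}\qquad
\psi=\theta+\sum_{j=1}^uc_jb_j,\quad\text{where }\;
\theta=\sum_{l=1}^Pt_l\,\delta_{x_l}.
\end{align*}
Here the $c_j$ are independent and uniform in $[2^\beta]$, with
$\beta=\lceil n^ar/k\rceil+4$.

The running time is polynomial in $s$ in part (a), and is $s^{O(\log\log s)}$
in part (b). In part (b) we also have $u=O(M)=O(\gamma|\Sigma|k)$. It follows
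that $\beta=(\log s)^{O(1)}$, so the entries of $\psi$ have $n^{O(1)}$ bits.

\subsection{Correctness}

Suppose first that the formula is satisfiable, and take $z$ from
Lemma~\ref{lem:gap}(a). By~\eqref{eq:incidence}, the vector
$\theta-\sum_jz_j\one_{Q_j}\in\C^S$ is nonzero at no more than $k$ of the
points $x_l$. Hence $\psi$ lies in the span of $b_1,\dots,b_u$ and at most $k$
point indicators, and $\chi_{\Dict_n}(\psi)\le r$.

Now suppose that the formula is unsatisfiable. We rule out two unlikely events.

\paragraph{A short decomposition spans most of $U$.}
Condition on the points $x_l$. Let $L$ be the span of $r$ elements of
$\Dict_n$, with repetitions allowed, and suppose that $\dim(L\cap U)\le u-k$.
The set of coefficient vectors $(c_j)$ for which $\psi\in L$ is empty or is an
affine space of dimension at most $u-k$. Some $u-k$ coordinates determine the
others on this set, so it has probability at most $2^{-\beta k}$. By a union
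bound, $\psi$ lies in some such $L$ with probability at most
$2^{n^ar-\beta k}\le2^{-4k}$.

\paragraph{Low-rank vectors in $\C^S$ vanish at most of the random points.}
Let $\mathcal W$ be the family of subspaces obtained by taking the span of $2k$
elements of $\Dict_n$ and imposing at most $2k$ equations of the form
$g(y)=0$. This family does not depend on the random points, and
$|\mathcal W|\le2^{2k(n^a+n+1)}$. For $W\in\mathcal W$, let $F_W$ be the union
of the supports of the vectors in $W$. If $|F_W|\le2\cdot2^{(D+1)w}$, then the
probability that $x_l\in F_W$ for at least $\gamma k$ indices $l$ is at most
\begin{align*}
\Big(\frac{P\,|F_W|}{|\Omega|}\Big)^{\gamma k}\le2^{-\gamma k}.
\end{align*}
By~\eqref{eq:gamma}, this happens for some $W\in\mathcal W$ with probability at
most $2^{-4k}$.

\medskip
Assume that neither event occurs, and suppose that $\psi$ lies in the span $L$
of $r$ elements of $\Dict_n$. Then $\dim(L\cap U)>u-k$, so $(L+U)/U$ has
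dimension at most $2k$. Hence there are $2k$ elements of $\Dict_n$ whose span
$L'$ satisfies $\psi\in L'+U$. It follows that $\theta-g\in L'$ for some
$g\in U$.

The vector $\theta-g$ lies in $W:=L'\cap\C^S$. Since $\dim L'\le2k$, this space
is cut out of $L'$ by at most $2k$ coordinate equations, and so
$W\in\mathcal W$. Also $F_W\subseteq S$. By~\eqref{eq:incidence}, the values of
$\theta-g$ at $x_1,\dots,x_P$ form the vector $t-Hz$ for some $z\in\C^M$.
Lemma~\ref{lem:gap}(b) then places at least $\gamma k$ of the points $x_l$ in
$F_W$, which is the second excluded event.

Thus, for an unsatisfiable formula, $\chi_{\Dict_n}(\psi)>r$ with probability
at least $1-2\cdot4^{-w}-2\cdot2^{-4k}>2/3$. This proves both parts of the
theorem.

\section{Conclusion}

We have shown that the stabilizer rank of an explicitly given state is
NP-complete, and hence, under ETH, exponentially harder to compute than its
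convex relaxation. Under randomized reductions, hardness extends to every
dictionary of quasi-polynomial size that contains the subcubes. Our results
concern exact rank and additive approximation. They do not rule out a
constant-factor approximation, since the term $u$ dominates the rank in both
constructions. Nor do they apply to approximate stabilizer rank at constant
error. We leave these two problems open.

\appendix

\section{Proof of Lemma~\ref{lem:geometry}}
\label{app:geometry}

Let $E_j$ be the linear span of the block $S_j$. By the Vandermonde
determinant, any $72$ or fewer of the vectors $h_{j,l}$ are linearly
independent. Thus the sum of any $24$ or fewer of the spaces $E_j$ is direct.
In particular, a sum of at most four points of $S$ has well-defined components
in the blocks involved. We also note that a sum of one, two or three distinct
points of the same block is nonzero.

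\paragraph{Proof of (a).}
The four points of an affine plane sum to zero. If they all lie in $S$, then
each block contains either none or all of them. In an affine subspace with at
least four points, any two points lie in a common plane. If the subspace is
contained in $S$, it is therefore a single block.

\paragraph{Proof of (b).}
Let $y\in A\cap S$. There is an affine plane in $A$ that contains $y$ and a
point of $Z$. Let $\xi$ be the sum of the points of this plane that lie in $S$.
There are between one and three such points, so $\xi$ has nonzero components in
at most three blocks, one of which is the block of $y$. On the other hand,
$\xi$ equals the sum of the remaining points of the plane, which lie in $Z$.
There are thus at most $|Z|+|Z|^2+|Z|^3\le3|Z|^3$ possible values of $\xi$, and
each leaves at most $12$ possibilities for $y$.

\paragraph{Proof of (c).}
Let $V$ be the subspace, and let $\Delta=V\cap(S+S)$. It suffices to show that
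$|\Delta|<|V|/4$. We can then choose elements of $V$ successively so that
\begin{align*}
d_1\notin\Delta,\qquad d_2\notin\Delta+\{0,d_1\},\qquad
d_3\notin\Delta+\{0,d_1,d_2,d_1+d_2\},
\end{align*}
and they form an admissible triple.

The bound is immediate if $|\Delta|<2^{14}$, so assume that
$|\Delta|\ge2^{14}$. We claim that $\Delta$ contains $20$ elements, each of
which has a nonzero component in a block that the other $19$ do not involve.
Every nonzero element of $\Delta$ involves one or two blocks. A single block
accounts for at most $3$ elements, and a pair of blocks for at most $16$. If
there are $20$ blocks that each support a one-block element of $\Delta$, the
claim holds. Otherwise the two-block elements define a graph on the blocks with
at least $(2^{14}-58)/16>2\cdot19^2$ edges. Such a graph contains a star or a
matching with $20$ edges, which again proves the claim.

Split these $20$ elements into four groups of five. Let $\xi_1,\dots,\xi_4\in V$
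be the sums of the groups, and let $\xi_0=0$. For $j\ne l$, the element
$\xi_j+\xi_l$ involves at most $20$ blocks and has nonzero components in at
least five. An element of $\Delta+\Delta$ involves at most four blocks. Since
the sum of any $24$ of the spaces $E_j$ is direct, we have
$\xi_j+\xi_l\notin\Delta+\Delta$. The five translates $\xi_j+\Delta$ are
therefore disjoint subsets of $V$, and $|\Delta|\le|V|/5$.

\section{Proof of Lemma~\ref{lem:gap}}
\label{app:gap}

We first ignore the bound on the number of ones in a column. Introduce a
variable $z_{v,\alpha}$ for each non-isolated vertex $v$ and each label
$\alpha\in\Sigma$. For each edge $e=(v,w)$, include the \emph{soft} equations
$z_{v,\alpha}=0$ and $z_{w,\alpha}=0$ for all $\alpha\in\Sigma$. Also include
$8\gamma$ copies of each of the \emph{hard} equations
\begin{align*}
\sum_{\alpha}z_{v,\alpha}=1,\qquad\qquad
z_{w,\alpha'}+\sum_{\alpha:\,\varphi_e(\alpha)=\alpha'}z_{v,\alpha}=0
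\quad\text{for }\alpha'\in\Sigma.
\end{align*}
All coefficients are $0$ or $1$, and $O(\gamma|\Sigma|k)$ of them are nonzero.

Given a labeling that satisfies every edge, set the variable of each chosen
label to $1$ on the left side of the graph and to $-1$ on the right side, and
set all other variables to zero. This assignment violates exactly $k=2|E|$
equations.

Conversely, suppose that a complex assignment violates fewer than
$\gamma k=2\gamma|E|$ equations. Then fewer than $|E|/4$ edges have a violated
hard equation, and fewer than $|E|/4$ edges have more than $8\gamma$ violated
soft equations. Let $\Lambda_v=\{\alpha:z_{v,\alpha}\ne0\}$. For each remaining
edge $e=(v,w)$, the sets $\Lambda_v$ and $\Lambda_w$ have size at most
$8\gamma$. The hard equations give $\sum_{\alpha'}z_{w,\alpha'}=-1$, so
$\Lambda_w$ contains some $\alpha'$. They then give some $\alpha\in\Lambda_v$
with $\varphi_e(\alpha)=\alpha'$. Choosing a uniformly random label from each
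nonempty $\Lambda_v$ shows that the game has value at least
$\frac12(8\gamma)^{-2}=1/(128\gamma^2)$.

It remains to bound the number of occurrences of each variable. Give every
occurrence its own copy of the variable. On the copies of one variable, place a
loopless multigraph of bounded degree in which every set $X$ of at most half
the vertices has at least $2|X|$ outgoing edges. Such expanders can be
constructed in polynomial time on any number of vertices~\cite{AB}. For each of
its edges, joining copies $z'$ and $z''$, add a new variable $y$ and the two
equations $z'+y=0$ and $z''+y=0$. The coefficients are still $0$ or $1$, each
variable now occurs a bounded number of times, and $P,M=O(\gamma|\Sigma|k)$.

An assignment to the old system extends to the new one with no additional
violations. In the other direction, given an assignment to the new system,
assign each old variable the most frequent value among its copies. Every other
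value is taken on at most half of the copies. By expansion, the number of
copies that deviate from the most frequent value is at most the number of
expander edges with unequal endpoints, and each such edge has a violated
equation. A violated old equation is either violated in the new system or
contains a deviating copy. The two systems therefore have the same minimum
number of violated equations, which completes the proof.

\begin{thebibliography}{99}
\small

\bibitem{AG} S.~Aaronson and D.~Gottesman. Improved simulation of stabilizer
circuits. \emph{Phys. Rev. A}, 70:052328, 2004.

\bibitem{AKKLR} N.~Alon, T.~Kaufman, M.~Krivelevich, S.~Litsyn, and D.~Ron.
Testing Reed--Muller codes. \emph{IEEE Trans. Inform. Theory},
51(11):4032--4039, 2005.

\bibitem{ABSS} S.~Arora, L.~Babai, J.~Stern, and Z.~Sweedyk. The hardness of
approximate optima in lattices, codes, and systems of linear equations.
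\emph{J. Comput. System Sci.}, 54(2):317--331, 1997.

\bibitem{AB} S.~Arora and B.~Barak. \emph{Computational Complexity: A Modern
Approach}. Cambridge University Press, 2009.

\bibitem{ALMSS} S.~Arora, C.~Lund, R.~Motwani, M.~Sudan, and M.~Szegedy. Proof
verification and the hardness of approximation problems. \emph{J. ACM},
45(3):501--555, 1998.

\bibitem{BBCCGH} S.~Bravyi, D.~Browne, P.~Calpin, E.~Campbell, D.~Gosset, and
M.~Howard. Simulation of quantum circuits by low-rank stabilizer
decompositions. \emph{Quantum}, 3:181, 2019.

\bibitem{BSS} S.~Bravyi, G.~Smith, and J.~A. Smolin. Trading classical and
quantum computational resources. \emph{Phys. Rev. X}, 6:021043, 2016.

\bibitem{DD} J.~Dehaene and B.~De~Moor. Clifford group, stabilizer states, and
linear and quadratic operations over GF(2). \emph{Phys. Rev. A}, 68:042318,
2003.

\bibitem{DS} I.~Dinur and D.~Steurer. Analytical approach to parallel
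repetition. In \emph{Proc. STOC}, 2014.

\bibitem{ES} G.~Esposito and G.~Styliaris. Nonstabilizerness of quantum tensor
network states is intractable in two dimensions. arXiv:2609.31459, 2026.

\bibitem{Has} J.~H{\aa}stad. Tensor rank is NP-complete. \emph{J. Algorithms},
11(4):644--654, 1990.

\bibitem{HOS} S.~Hirahara, I.~C. Oliveira, and R.~Santhanam. NP-hardness of
minimum circuit size problem for OR-AND-MOD circuits. In \emph{Proc. CCC},
2018.

\bibitem{Karp} R.~M. Karp. Reducibility among combinatorial problems. In
\emph{Complexity of Computer Computations}, pages 85--103, 1972.

\bibitem{LEO} L.~Leone, J.~Eisert, and S.~F.~E. Oliviero. The unbearable
hardness of deciding about magic. arXiv:2602.22330, 2026.

\bibitem{LZ} Y.~Liu and H.~Zhou. Exponential lower bounds on exact stabilizer
rank of magic states. arXiv:2612.02236, 2026.

\bibitem{LS} B.~Lovitz and V.~Steffan. New techniques for bounding stabilizer
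rank. \emph{Quantum}, 6:692, 2022.

\bibitem{MT} S.~Mehraban and M.~Tahmasbi. Quadratic lower bounds on the
approximate stabilizer rank: a probabilistic approach. In \emph{Proc. STOC},
2024.

\bibitem{MR} D.~Moshkovitz and R.~Raz. Two-query PCP with subconstant error.
\emph{J. ACM}, 57(5), 2010.

\bibitem{Nat} B.~K. Natarajan. Sparse approximate solutions to linear systems.
\emph{SIAM J. Comput.}, 24(2):227--234, 1995.

\bibitem{PY} C.~H. Papadimitriou and M.~Yannakakis. Optimization,
approximation, and complexity classes. \emph{J. Comput. System Sci.},
43(3):425--440, 1991.

\bibitem{PSV} S.~Peleg, A.~Shpilka, and B.~L. Volk. Lower bounds on stabilizer
rank. \emph{Quantum}, 6:652, 2022.

\bibitem{Raz} R.~Raz. A parallel repetition theorem. \emph{SIAM J. Comput.},
27(3):763--803, 1998.

\bibitem{VdN} M.~Van~den Nest. Classical simulation of quantum computation, the
Gottesman--Knill theorem, and slightly beyond. \emph{Quantum Inf. Comput.},
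10:258--271, 2010.

\bibitem{Wil} R.~R. Williams. Limits on representing Boolean functions by
linear combinations of simple functions: thresholds, ReLUs, and low-degree
polynomials. In \emph{Proc. CCC}, 2018.

\end{thebibliography}

\end{document}
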